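\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{quest}[prop]{Question}
\newtheorem{theoAlph}{Theorem}
\renewcommand{\thetheoAlph}{\Alph{theoAlph}}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\bq}{\mathbf q}
\newcommand{\bff}{\mathbf f}
\newcommand{\pd}{p^{\downarrow}}

\title{A complete description of the Martin boundary for discrete TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorin and Korotkikh constructed a family of coherent systems on a $p$--deformation of the Gelfand--Tsetlin graph, that is, of Gibbs measures for the five-vertex model in the quadrant. They asked whether these systems are extreme and whether other extreme systems exist. We prove that all of them are extreme and that there are no others. The boundary is parameterized by two sequences and a finite measure on $[0,\frac p{1-p}]$, and it coincides with the Martin boundary. In particular, TASEP with geometric jumps and step initial condition is tail trivial. We also classify the specializations which are nonnegative on dual Grothendieck functions, and we identify the two sequences with growth rates of rows and columns.
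\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
This paper solves the boundary problem for a branching graph $\G^p$, $0<p<1$, introduced by Gorin and Korotkikh \cite{GK}. The problem has roots in asymptotic representation theory and in statistical mechanics.

At $p=0$ the graph is the nonnegative half of the Gelfand--Tsetlin graph. Its boundary encodes totally positive Toeplitz matrices and characters of $U(\infty)$, and it has been computed in several ways \cite{ASW,Edr,VK,OO,BO,GP}. For $p>0$ Schur polynomials are replaced by Grothendieck polynomials $G_\lambda$, and the task is to find the limits of
\begin{equation}\label{normalized}
F_\lambda(z_1,\dots,z_n)=\frac{G_\lambda(z_1,\dots,z_n,1^{N-n})}{G_\lambda(1^N)},\qquad \lambda=\lambda(N),\quad N\to\infty .
\end{equation}
Two features of the classical case are lost. The denominator has no product formula. The numerator has coefficients of both signs, so de Finetti's theorem cannot be used to show that the limits factorize.

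In the language of statistical mechanics, coherent systems on $\G^p$ are the Gibbs measures of the stochastic five-vertex model in the quadrant with domain-wall boundary conditions, in which no path escapes horizontally \cite[Remark 3.7]{GK}. Discrete time TASEP with geometric jumps, started from the step initial condition, is one such measure.

The paper \cite{GK} constructs a coherent system $M^\Phi$ for every $\Phi$ in a certain class $\mathcal F$ of analytic functions. It proves extremality for those members of the family which live on diagrams with a bounded number of rows, or with a bounded number of columns. Extremality of the other $M^\Phi$, including TASEP itself, and completeness of the list are left open there. We are not aware of later progress; the recent paper \cite{Gor} names this graph as a target for new methods. We settle both questions.

\subsection{Results and methods}
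Put $\theta=\frac p{1-p}$. Let $\Omega$ be the set of triples $\omega=(\alpha,\beta,\nu)$, where $\nu$ is a finite Borel measure on $[0,\theta]$ and
$$
\alpha_1\ge\alpha_2\ge\dots\ge\theta,\qquad 1\ge\beta_1\ge\beta_2\ge\dots\ge p,\qquad \sum_i(\alpha_i-\theta)+\sum_i(\beta_i-p)<\infty .
$$
For $\omega\in\Omega$ set
$$
\Phi^\omega(z)=\exp\left(\int_{[0,\theta]}\frac{z-1}{1-y(z-1)}\,\nu(dy)\right)\prod_{i\ge1}\frac{1-\theta(z-1)}{1-\alpha_i(z-1)}\prod_{i\ge1}\left(1+\frac{\beta_i-p}{1-p}(z-1)\right),
$$
and define $M^\omega=\{M_n^\omega\}_{n\ge 0}$ by
$$
\sum_{\lambda}M^\omega_n(\lambda)\frac{G_\lambda(z_1,\dots,z_n)}{G_\lambda(1^n)}=\Phi^\omega(z_1)\cdots\Phi^\omega(z_n).
$$
These are coherent systems by \cite{GK}. The definitions are recalled in Section \ref{Sback}.

\begin{theoAlph}[Theorem \ref{main} in the text]\label{TA}
The map $\omega\mapsto M^\omega$ is a bijection from $\Omega$ onto the set of extreme coherent systems on $\G^p$. Moreover, $\mathcal F=\{\Phi^\omega:\omega\in\Omega\}$.
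\end{theoAlph}

\noindent TASEP corresponds to $\Phi^\omega=\frac{1-p}{1-pz}$, that is, to $\alpha_i\equiv\theta$, $\beta_i\equiv p$ and the Lebesgue measure $\nu$. Hence its tail $\sigma$-algebra is trivial, and Questions 6.2, 6.3 and 6.4 of \cite{GK} all have positive answers.

The next result covers arbitrary sequences of diagrams. Write $\Phi_\lambda(z)$ for the $n=1$ case of \eqref{normalized}, and put $m_\lambda=\Phi_\lambda'(1)$.

\begin{theoAlph}[Theorem \ref{martin} in the text]\label{TB}
Let $\lambda(N)$ have at most $N$ rows. If $m_{\lambda(N)}\to\infty$, then \eqref{normalized} tends to $0$ for $|z_i|<1$. If $m_{\lambda(N)}$ is bounded, then along a subsequence \eqref{normalized} tends to $\prod_i\Phi^\omega(z_i)$ for all $n$ and some $\omega\in\Omega$. In particular, every coherent system in the Martin boundary is extreme.
\end{theoAlph}

On the way we obtain an Edrei--Thoma theorem for the dual Grothendieck functions $g_\lambda$. This classification problem was raised by Yeliussizov \cite{Yel20}, who found a family of solutions and conjectured that it is complete. We have not compared that family with the list below.

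\begin{theoAlph}[Theorem \ref{gpos} in the text]\label{TC}
A specialization $h_k\mapsto h_k(H)$, where $H(z)=\sum_k h_k(H)z^k$, is nonnegative on all $g_\lambda$ if and only if
\begin{equation}\label{Hform}
H(z)=\exp\left(\int_{[0,p]}\frac{z}{1-tz}\,\tau(dt)\right)\prod_{i\ge1}\frac{1-pz}{1-a_iz}\prod_{i\ge1}(1+b_iz),
\end{equation}
where $\tau$ is a finite measure, $a_i\ge p$, $b_i\ge0$ and $\sum_i(a_i-p)+\sum_ib_i<\infty$.
\end{theoAlph}

Finally, we extend the Law of Large Numbers of \cite{GK} to the whole boundary and prove \cite[Conjecture 6.1]{GK}.

\begin{theoAlph}[Theorem \ref{rows} in the text]\label{TD}
Under $M_N^\omega$ we have $\max(\lambda_i/N,\theta)\to\alpha_i$ and $\max(\lambda_i'/N,p)\to\beta_i$ in probability. If $M^\omega$ is supported on diagrams with $\lambda_{k+1}\le l$, then $\nu=0$, $\alpha_{k+1}=\theta$ and $\beta_{l+1}=p$.
\end{theoAlph}

The proof of Theorem \ref{TA} has three steps. First, we attach to each row $t$ of the vertex model a random variable $X_t$ of variance $O(t)$, and show that these variables are negatively correlated. Averaging them with weights $1/t$ gives a quantity of variance $O(1/\log N)$. This is the logarithmic profile behind the Mermin--Wagner theorem \cite{MW}. A Pl\"ucker relation, known in the theory of the KP hierarchy as the Fay or Hirota--Miwa identity \cite{Miwa}, then forces \eqref{normalized} to factorize.

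Second, we build $\lambda$ one box at a time. Each box changes $\log\Phi_\lambda$ by an almost exact Stieltjes transform of a positive measure. This is where $\nu$ comes from.

Third, we split off poles and zeros, adapting the argument of Aissen, Schoenberg and Whitney \cite{ASW}; see also \cite{Mat}.

\subsection{Structure of the text}
Section \ref{Sback} collects definitions and the results that we quote. Section \ref{Scorr} proves the correlation inequalities, and Section \ref{Sasym} applies them to the asymptotics of \eqref{normalized}. Theorems \ref{TA}, \ref{TB} and \ref{TC} are proved in Section \ref{Sbound}, and Theorem \ref{TD} in Section \ref{Srows}. Section \ref{Sopen} lists what remains open.

\section{Grothendieck functions and the branching graph}\label{Sback}

\subsection{Basic notation}
Let $\G_n$ be the set of partitions with at most $n$ parts. We write $\lambda'$ for the transpose of $\lambda$, and $\mu\preceq\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\cdots$. The letter $C$ denotes constants depending only on $p$. For functions $f_1,\dots,f_n$ put
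$$
[f_1,\dots,f_n](z_1,\dots,z_n)=\frac{\det[f_j(z_i)]_{i,j=1}^n}{\prod_{i<j}(z_i-z_j)},
$$
the empty bracket being $1$. For $\lambda\in\G_n$ the Grothendieck polynomial $G_\lambda(z_1,\dots,z_n)$ is the bracket of $f_j=z^{\lambda_j+n-j}(1-pz)^{j-1}$. It equals the Schur polynomial $s_\lambda$ plus terms of higher degree. Also $G_\varnothing=1$ and $G_{\lambda+1^n}=z_1\cdots z_nG_\lambda$.

For a real formal series $H=1+h_1z+h_2z^2+\cdots$ let $h_k^{(r)}$ be the coefficient of $z^k$ in $H(z)(1-pz)^{-r}$, and put
\begin{equation}\label{JT}
g_\lambda(H)=\det\big[h^{(i-1)}_{\lambda_i-i+j}\big]_{i,j=1}^n,\qquad \lambda\in\G_n .
\end{equation}
This is the specialization of the dual Grothendieck function. We call $H$ \emph{$g$-positive} if $g_\lambda(H)\ge0$ for all $\lambda$. We use two identities from \cite{Yel17,HJKSS}; see \cite[Section 2.2, Propositions 2.7, 2.9 and Theorem 2.8]{GK}:
\begin{equation}\label{Cauchy}
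H(z_1)\cdots H(z_n)=\sum_{\lambda\in\G_n}g_\lambda(H)G_\lambda(z_1,\dots,z_n),
\end{equation}
\begin{equation}\label{dual}
g_\lambda(H^*)=g_{\lambda'}(H),\qquad\text{where}\quad H^*(z)=1\Big/H\Big(\frac{-z}{1-pz}\Big).
\end{equation}
The map $H\mapsto H^*$ is a multiplicative involution.

\subsection{Coherent systems}
The \emph{generating function} of a probability measure $M_n$ on $\G_n$ is
$$
\sum_{\mu\in\G_n} M_n(\mu)\frac{G_\mu(z_1,\dots,z_n)}{G_\mu(1^n)} .
$$
The branching rule (Lemma \ref{branch} below) gives
\begin{equation}\label{bound}
\left|\frac{G_\mu(z_1,\dots,z_n)}{G_\mu(1^n)}\right|\le r^{|\mu|}\left(\frac{1+p}{1-p}\right)^{n^2}\qquad\text{for } |z_i|\le r\le1 .
\end{equation}
So the series converges uniformly on the closed unit polydisk. By triangularity, its Taylor coefficients determine $M_n$.

For $\lambda\in\G_N$ the cotransition probability $\pd_{N,n}(\lambda,\cdot)$ is the measure on $\G_n$ with generating function \eqref{normalized}. A \emph{coherent system} is a sequence $M=\{M_n\}$ of probability measures with $M_{n+1}\pd_{n+1,n}=M_n$. Equivalently, putting $z_{n+1}=1$ in the generating function of $M_{n+1}$ gives that of $M_n$. We call $M$ \emph{multiplicative} if its generating functions have the form $\Phi(z_1)\cdots\Phi(z_n)$.

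Let $\lambda(N)\in\G_N$, with $N$ running through an infinite set. This sequence \emph{converges} to a coherent system $M$ if $\pd_{N,n}(\lambda(N),\mu)\to M_n(\mu)$ for all $n$ and $\mu$. The set of such limits is the Martin boundary.

\begin{theo}[{\cite[Theorem 9.2, Proposition 10.8]{Ols}}]\label{general}
Every coherent system is a mixture of extreme ones, with a unique mixing measure. If $M$ is extreme, then the Markov chain with marginals $M_N$ and cotransition probabilities $\pd$ almost surely converges to $M$.
\end{theo}

\subsection{Coherent systems $M^\omega$}
The class $\mathcal F$ consists of the uniform limits on $|z|\le1$ of finite products of the factors
\begin{equation}\label{factor}
\frac{1-x(z-1)}{1-x'(z-1)}=\exp\int_x^{x'}\frac{z-1}{1-y(z-1)}\,dy,\qquad -1\le x\le\theta,\quad x'\ge\max(x,0).
\end{equation}

\begin{theo}[{\cite[Theorem 3.15]{GK}}]\label{exist}
For every $\Phi\in\mathcal F$ there is a coherent system with generating functions $\Phi(z_1)\cdots\Phi(z_n)$.
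\end{theo}

We have $\Phi^\omega\in\mathcal F$, as in \cite[Section 3.4]{GK}. Indeed, the $\alpha$- and $\beta$-factors have the form \eqref{factor}, and $\nu$ is a weak limit of finite sums of Lebesgue measures on subintervals of $[0,\theta]$. By \eqref{factor}, for $0<z\le1$,
\begin{equation}\label{sigma}
\log\Phi^\omega(z)=\int\frac{z-1}{1-y(z-1)}\,\sigma_\omega(dy),\qquad
\sigma_\omega=\nu+\sum_i\mathbf 1_{(\theta,\alpha_i)}\,dy+\sum_i\mathbf 1_{\left(-\frac{\beta_i-p}{1-p},0\right)}\,dy .
\end{equation}
The kernel equals $\frac1{u-y}$ with $u=\frac1{z-1}$, so this is a Stieltjes transform. Hence $\Phi^\omega$ determines $\sigma_\omega$, and $\sigma_\omega$ determines $\omega$.

\section{Correlation inequalities}\label{Scorr}

\subsection{Chains and refined Grothendieck polynomials}
A \emph{chain} is a tuple $\bff=(f_1,\dots,f_n)$ of functions $f_j=z^{a_j}(1-pz)^{c_j}$ with integer exponents $a_1>\dots>a_n\ge0$ and $0\le c_1\le\dots\le c_n$.

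\begin{lem}\label{positive}
The bracket of a chain is strictly positive on $(0,1/p)^n$.
\end{lem}
\begin{proof}
We use induction on $c_n-c_1$. After removing a common factor, assume $c_1=0$. If $c_n=0$, the bracket is a Schur polynomial. Otherwise let $c_1=\dots=c_k=0<c_{k+1}$, and put $\tilde f_j=f_j/(1-pz)$ for all $j$. Then
$$
\tilde f_1=\sum_{a\ge a_1}p^{a-a_1}z^a,\qquad \tilde f_j-p^{a_{j-1}-a_j}\tilde f_{j-1}=\sum_{a_j\le a<a_{j-1}}p^{a-a_j}z^a\quad(2\le j\le k).
$$
By column operations and multilinearity, $[\bff]/\prod_i(1-pz_i)$ is a convergent sum, with positive coefficients, of brackets of chains with smaller $c_n-c_1$.
\end{proof}

We need a slightly larger family than $G_\lambda$. For $\bq\in\{0,p\}^\infty$ and $\lambda\in\G_N$ put
\begin{equation}\label{refined}
G_\lambda(z_1,\dots,z_N\mid\bq)=[f_1,\dots,f_N],\qquad f_j=z^{\lambda_j+N-j}\prod_{k<j}(1-q_kz).
\end{equation}
These are special cases of the refined Grothendieck polynomials of \cite{CP,HJKSS}. They are exactly the brackets of chains with $c_1=0$ and $c_{j+1}-c_j\in\{0,1\}$. The choice $\bq=(p,p,\dots)$ gives $G_\lambda$. Their branching rule is known; we include the short proof.

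\begin{lem}\label{branch}
We have $G_\lambda(z_1,\dots,z_{N-1},w\mid\bq)=\sum_{\mu\preceq\lambda}G_{\lambda/\mu}(w\mid\bq)G_\mu(z_1,\dots,z_{N-1}\mid\bq)$, where $\mu\in\G_{N-1}$ and
$$
G_{\lambda/\mu}(w\mid\bq)=w^{|\lambda|-|\mu|}\prod_{k<N:\ \mu_k>\lambda_{k+1}}(1-q_kw).
$$
\end{lem}
\begin{proof}
For $j<N$ replace $f_j$ by $f_j-\frac{f_j(w)}{f_{j+1}(w)}f_{j+1}$. With $d=\lambda_j-\lambda_{j+1}+1$, the new function equals
$$
\frac{z^{\lambda_{j+1}+N-1-j}\prod_{k<j}(1-q_kz)}{1-q_jw}\Big(z^d(1-q_jw)-w^d(1-q_jz)\Big).
$$
The last factor is $(z-w)\big(w^{d-1}+(1-q_jw)\sum_{r=1}^{d-1}z^rw^{d-1-r}\big)$. Expand the determinant along the row of $w$, whose only nonzero entry is $f_N(w)=w^{\lambda_N}\prod_{j<N}(1-q_jw)$. It remains to use multilinearity and to put $\mu_j=\lambda_{j+1}+r$.
\end{proof}

\subsection{Pl\"ucker relations}
In this subsection $\bq$ is fixed and omitted from the notation, all variables lie in $(0,1/p)$, and $S$ denotes a tuple of variables of the appropriate length. Let $e_j$ be the $j$th coordinate vector.

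\begin{lem}\label{plucker}
Let $\mu\in\G_N$ have the chain $\bff$ from \eqref{refined}, and let $\lambda=\mu+e_j\in\G_N$.

(1) Let $\bff^-$ be $\bff$ with $f_j$ deleted, and let $\bff^+$ be $\bff$ with $zf_j$ inserted just before $f_j$. Then
\begin{equation}\label{DJ}
G_\lambda(z,S)G_\mu(w,S)-G_\lambda(w,S)G_\mu(z,S)=(z-w)\,[\bff^-](S)\,[\bff^+](z,w,S).
\end{equation}
Consequently, for $z>w$ the ratio $G_\mu(z,S)/G_\mu(w,S)$ increases in $\mu$ with respect to inclusion.

(2) If also $\mu+e_i\in\G_N$ with $i\ne j$, then $G_{\mu+e_i+e_j}G_\mu\ge G_{\mu+e_i}G_{\mu+e_j}$.
\end{lem}
\begin{proof}
Formula \eqref{DJ} is the Desnanot--Jacobi identity for the matrix of $\bff^+$, with respect to the rows of $z,w$ and the adjacent columns of $zf_j,f_j$. Both $\bff^-$ and $\bff^+$ are chains, so their brackets are positive.

For (2), let $U$ be $\bff$ without $f_i$ and $f_j$. The three-term Pl\"ucker relation reads
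$$
[zf_i,zf_j,U][f_i,f_j,U]-[zf_i,f_j,U][f_i,zf_j,U]=[zf_i,f_i,U][zf_j,f_j,U].
$$
Reorder each tuple into a chain. On the left, the two brackets in each product acquire the same sign. On the right an adjacent pair is moved, so no sign appears. The right side is positive by Lemma \ref{positive}.
\end{proof}

Part (2) is a pointwise inequality of Lam--Postnikov--Pylyavskyy type \cite{LPP}. Schur-positive versions for the opposite sign of the parameter are proved in \cite{CCPS,GKL}.

\begin{prop}\label{negative}
Let $\lambda\in\G_N$, $N\ge2$. If $z\le z'$ and $w\le w'$, then
$$
G_\lambda(z',w',S)\,G_\lambda(z,w,S)\le G_\lambda(z',w,S)\,G_\lambda(z,w',S).
$$
\end{prop}
\begin{proof}
The set of $\mu\preceq\lambda$ is a product of integer intervals. Equip it with the probability measure proportional to $G_{\lambda/\mu}(w)G_\mu(z,S)$. The first factor is a product of functions of the single coordinates $\mu_k$. So by Lemma \ref{plucker}(2) the measure is log-supermodular, and the FKG inequality \cite{FKG} applies.

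The function $\varphi(\mu)=G_\mu(z',S)/G_\mu(z,S)$ increases by Lemma \ref{plucker}(1). The function $\psi(\mu)=G_{\lambda/\mu}(w')/G_{\lambda/\mu}(w)$ decreases by the formula of Lemma \ref{branch}. Hence $\E[\varphi\psi]\le\E[\varphi]\,\E[\psi]$. By Lemma \ref{branch}, this is the claim.
\end{proof}

\subsection{Moment bounds}\label{Smom}
Fix $N\ge2$, $\lambda\in\G_N$ and $\bq$. Define the symmetric functions
$$
F(z_1,\dots,z_n)=\frac{G_\lambda(z_1,\dots,z_n,1^{N-n}\mid\bq)}{G_\lambda(1^N\mid\bq)} .
$$
Let $\Phi(z)=F(z)$ and $m=\Phi'(1)$. A subscript $\lambda$ on these objects will always mean that $\bq=(p,p,\dots)$.

Choose a random path $\varnothing=\lambda^{(0)}\preceq\dots\preceq\lambda^{(N)}=\lambda$, $\lambda^{(t)}\in\G_t$, with probability proportional to $\prod_tG_{\lambda^{(t)}/\lambda^{(t-1)}}(1\mid\bq)$. For $\bq=(p,p,\dots)$ the law of $\lambda^{(n)}$ is $\pd_{N,n}(\lambda,\cdot)$. Let $A_t=|\lambda^{(t)}|-|\lambda^{(t-1)}|$. Let $B_t$ be the number of $k<t$ with $q_k=p$ and $\lambda^{(t-1)}_k>\lambda^{(t)}_{k+1}$, so that $0\le B_t\le t-1$. By Lemma \ref{branch},
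\begin{equation}\label{xi}
F(z_1,\dots,z_N)=\E\prod_{t=1}^N\xi_t(z_t),\qquad \xi_t(z)=z^{A_t}\left(\frac{1-pz}{1-p}\right)^{B_t}.
\end{equation}
In particular, $\Phi(z)=\E z^{A_1}$ is a probability generating function. Put $X_t=\xi_t'(1)=A_t-\theta B_t$.

\begin{lem}\label{moments}
(1) $\E X_t=m$, and $\operatorname{Cov}(X_s,X_t)\le0$ for $s\ne t$.

(2) $\Phi''(1)\le2(m+\theta)^2$.

(3) $\E A_t\le m+\theta t$ and $\E X_t^2\le C(1+m)^2\,t$.
\end{lem}
\begin{proof}
(1) By \eqref{xi} and the symmetry of $F$, we have $\E X_t=m$ and $\E X_sX_t=F_{zw}(1,1)$. Proposition \ref{negative} gives $F(1+\varepsilon,1+\varepsilon)\le\Phi(1+\varepsilon)^2$ for small $\varepsilon>0$. Comparing the coefficients of $\varepsilon^2$ gives $F_{zw}(1,1)\le m^2$.

(2) Put $\tilde F(z,w)=F(z,w)\frac{(1-q_1)^2}{(1-q_1z)(1-q_1w)}$. The function $F(z,w)$ is a positive combination of the polynomials $G_\mu(z,w\mid\bq)$. For $a=\mu_1+1$ and $a'=\mu_2$,
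$$
\frac{(z-w)G_\mu(z,w\mid\bq)}{(1-q_1z)(1-q_1w)}=\sum_{k\ge0}q_1^k\big(z^{a+k}w^{a'}-w^{a+k}z^{a'}\big).
$$
The operator $\partial_z^2\partial_w$, evaluated at $(1,1)$, sends $z^cw^{a'}-w^cz^{a'}$ to $ca'(c-a')$, which is nonnegative for $c>a'$. It sends $(z-w)\tilde F$ to $2\tilde F_{zw}-\tilde F_{zz}$. Therefore, by (1),
$$
\Phi''(1)\le\tilde F_{zz}(1,1)\le2\tilde F_{zw}(1,1)\le2(m+\theta)^2 .
$$

(3) The first bound follows from $\E A_t=m+\theta\E B_t$. Next, $\xi_t''(1)=X_t^2-A_t-\theta^2B_t$, and $\E\xi_t''(1)=\Phi''(1)$ by symmetry. Thus $\E X_t^2=\Phi''(1)+m+\theta(1+\theta)\E B_t$, and (2) applies.
\end{proof}

\section{Asymptotic analysis}\label{Sasym}

\subsection{Approximate factorization}
In the setting of Section \ref{Smom}, put
$$
D(z_1,\dots,z_n)=\partial_wF(z_1,\dots,z_n,w)\big|_{w=1}-mF(z_1,\dots,z_n).
$$

\begin{theo}\label{MW}
For each $n\ge1$ there is a constant $C_n=C_n(p)$ such that for all $N>n$, $\lambda\in\G_N$, $\bq$ and $|z_i|\le1$,
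$$
|D(z_1,\dots,z_n)|\le\frac{C_n(1+m)}{\sqrt{\log N}} .
$$
\end{theo}
\begin{proof}
Let $L=\sum_{t=n+1}^N1/t$ and $Y=L^{-1}\sum_{t=n+1}^NX_t/t$. By Lemma \ref{moments}, $\E Y=m$ and
$$
\operatorname{Var}Y\le L^{-2}\sum_{t=n+1}^N\frac{\E X_t^2}{t^2}\le\frac{C(1+m)^2}{L}.
$$
Put $\Xi=\prod_{t\le n}\xi_t(z_t)$. By \eqref{xi} and symmetry, $D=\E[\Xi\,(X_t-m)]$ for every $t>n$. Averaging over $t$ gives $D=\E[\Xi\,(Y-m)]$. Since $|\Xi|\le\big(\frac{1+p}{1-p}\big)^{n^2}$ and $L\ge\log\frac{N+1}{n+1}$, the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

The next identity passes from the derivative at $w=1$ to arbitrary $w$.

\begin{lem}\label{Fay}
For a tuple $Z$ of at most $N-2$ variables,
$$
(z-w)\big(F(z,w,Z)F(Z)-F(z,Z)F(w,Z)\big)=(z-1)(w-1)\big(D(z,Z)F(w,Z)-F(z,Z)D(w,Z)\big).
$$
\end{lem}
\begin{proof}
Put $K(z,w)=(z-w)F(z,w,Z)$. Apply the three-term Pl\"ucker relation to the rows of the determinant in \eqref{refined}, cancel the common Vandermonde factors, and set the unused variables to $1$. This gives
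$$
K(z,w)K(x,1)=K(z,x)K(w,1)-K(z,1)K(w,x).
$$
Differentiate in $x$ at $x=1$. We have $\partial_xK(x,1)|_{x=1}=F(Z)$ and $K(z,1)=(z-1)F(z,Z)$, while
$$
\partial_xK(z,x)|_{x=1}=-F(z,Z)+(z-1)\big(D(z,Z)+mF(z,Z)\big).
$$
After substitution the terms containing $m$ cancel, and the stated identity remains.
\end{proof}

\subsection{Integral formula for $\log\Phi_\lambda$}

\begin{theo}\label{integral}
Let $N\ge2$, $\lambda\in\G_N$ and $m=m_\lambda$. There is a measure $\sigma_\lambda$ on $[-m,\infty)$ of total mass $m$, with $\int|y|\,\sigma_\lambda(dy)\le2(m+\theta)^2$, such that
$$
\left|\log\Phi_\lambda(z)-\int\frac{z-1}{1-y(z-1)}\,\sigma_\lambda(dy)\right|\le\frac{C(1+m)^2}{\sqrt{\log N}}\qquad\text{for }\ 1-\frac1{2m+2}\le z\le1 .
$$
If $\mu\subset\lambda$, then $m_\mu\le m_\lambda$ and $\Phi_\mu\ge\Phi_\lambda$ on $[0,1]$, and the measures can be chosen so that $\sigma_\mu\le\sigma_\lambda$.
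\end{theo}
\begin{proof}
\emph{Step 1: one box.} Let $\kappa$ and $\rho=\kappa+e_j$ belong to $\G_N$, and let $\bff^+$ be the chain from Lemma \ref{plucker}. Its exponents of $1-pz$ are $0,1,\dots,j-1,j-1,j,\dots,N-1$. So $[\bff^+]$ is a polynomial \eqref{refined} in $N+1$ variables. Denote its normalized functions by $F^+,\Phi^+,m^+,D^+$. Formula \eqref{DJ} with $S=1^{N-1}$ becomes
\begin{equation}\label{box}
\Phi_\rho(z)\Phi_\kappa(w)-\Phi_\rho(w)\Phi_\kappa(z)=\delta\,(z-w)F^+(z,w)
\end{equation}
with a constant $\delta>0$. Putting $w=1$ we get $\Phi_\rho-\Phi_\kappa=\delta(z-1)\Phi^+$. This proves the monotonicity of $m_\lambda$ and $\Phi_\lambda$, and it gives
\begin{equation}\label{increments}
m_\rho-m_\kappa=\delta,\qquad \Phi_\rho''(1)-\Phi_\kappa''(1)=2\delta m^+ .
\end{equation}
Now differentiate \eqref{box} in $w$ at $w=1$. The left side becomes $m_\kappa\Phi_\rho-m_\rho\Phi_\kappa=\delta\big(m_\kappa(z-1)\Phi^+-\Phi_\kappa\big)$. The right side becomes $\delta\big(-\Phi^++(z-1)(D^++m^+\Phi^+)\big)$. Hence
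$$
\Phi_\kappa=\big(1-(m^+-m_\kappa)(z-1)\big)\Phi^+-(z-1)D^+ .
$$

For $s\in[m_\kappa,m_\rho]$ put $\Psi_s=\Phi_\kappa+(s-m_\kappa)(z-1)\Phi^+$ and $y(s)=m^+-s$. The function $\Psi_s$ is a convex combination of $\Phi_\kappa$ and $\Phi_\rho$, so it is a probability generating function with mean $s$. The last display gives $\Psi_s=(1-y(s)(z-1))\Phi^+-(z-1)D^+$. Therefore
\begin{equation}\label{flow}
\partial_s\log\Psi_s=\frac{(z-1)\Phi^+}{\Psi_s}=\frac{z-1}{1-y(s)(z-1)}\left(1+\frac{(z-1)D^+}{\Psi_s}\right).
\end{equation}

\emph{Step 2: summation.} Grow $\lambda$ from $\varnothing$ one box at a time. The intervals $[m_\kappa,m_\rho]$ tile $[0,m]$. So $m^+$, $D^+$, $y$ and $\Psi$ become functions of $s\in[0,m]$, with $\Psi_0=1$ and $\Psi_m=\Phi_\lambda$. Let $\sigma_\lambda$ be the image of the Lebesgue measure on $[0,m]$ under $s\mapsto y(s)$. By \eqref{increments} and Lemma \ref{moments}(2),
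\begin{equation}\label{mplus}
\int_0^mm^+(s)\,ds=\tfrac12\Phi_\lambda''(1)\le(m+\theta)^2 .
\end{equation}
As $m^+\ge0$, the claims about the support and the first moment of $\sigma_\lambda$ follow.

For $z$ in the stated range we have $1-y(s)(z-1)\ge\frac12$. By convexity, also $\Psi_s(z)\ge1-s(1-z)\ge\frac12$. Integrating \eqref{flow}, we see that the error is at most $4\int_0^m|D^+(z)|\,ds$. By Theorem \ref{MW} this is at most $C(\log N)^{-1/2}\int_0^m(1+m^+)\,ds$, and \eqref{mplus} gives the required bound.

Finally, if the growth process passes through $\mu$, then $\sigma_\mu\le\sigma_\lambda$.
\end{proof}

\subsection{Limit points}

\begin{prop}\label{limits}
Let $\lambda(N)\in\G_N$.

(1) If $m_{\lambda(N)}$ is bounded, then along a subsequence $\lambda(N)$ converges to a multiplicative coherent system, and $\sigma_{\lambda(N)}$ converges weakly to a finite measure $\sigma$ with support bounded from below. The function $\Phi$ of the limiting system satisfies
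\begin{equation}\label{rep}
\log\Phi(z)=\int\frac{z-1}{1-y(z-1)}\,\sigma(dy)\qquad\text{for all $z<1$ sufficiently close to $1$.}
\end{equation}

(2) If $\lambda(N)$ converges to a coherent system, then $m_{\lambda(N)}$ is bounded.
\end{prop}
\begin{proof}
(1) By Lemma \ref{moments}(3), $\E|\lambda^{(n)}|\le nm_{\lambda(N)}+\theta n^2$. So the measures $\pd_{N,n}(\lambda(N),\cdot)$ are tight for each $n$. Along a subsequence they all converge in total variation. By \eqref{bound} their generating functions converge uniformly on closed polydisks. Denote the limits by $F$; they are the generating functions of a coherent system.

Theorem \ref{MW} and Lemma \ref{Fay} give $F(z,w,Z)F(Z)=F(z,Z)F(w,Z)$ for all $Z$. The function $\Phi(z)=F(z)$ is analytic in the unit disk and not identically zero. Induction on $n$ therefore yields $F(z_1,\dots,z_n)=\prod_i\Phi(z_i)$.

By Theorem \ref{integral}, the measures $\sigma_{\lambda(N)}$ are tight, have bounded masses, and live on a common half-line. For $z<1$ close to $1$ the kernel in \eqref{rep} is bounded and continuous on this half-line. Passing to a further subsequence gives \eqref{rep}.

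(2) By Lemma \ref{moments}(2) and the Paley--Zygmund inequality,
$$
\mathbb P(A_1>m/2)\ge\frac{m^2}{4\,\E A_1^2}\ge\frac{m^2}{8(m+\theta)^2+4m}.
$$
If $m\to\infty$ along a subsequence, the right side tends to $1/8$. Then the laws of $A_1$ cannot converge to a probability measure.
\end{proof}

\section{The boundary of the graph}\label{Sbound}

\subsection{Extremality}

\begin{prop}\label{ring}
A coherent system is extreme if and only if it is multiplicative. In this case its function $\Phi$ has a representation \eqref{rep}.
\end{prop}
\begin{proof}
An extreme system is the limit of a sequence $\lambda(N)$ by Theorem \ref{general}. By Proposition \ref{limits} it is multiplicative and satisfies \eqref{rep}.

Conversely, let $M$ be multiplicative with function $\Phi$. Write it as a mixture of extreme systems, and let $\Psi$ be the function of the random extreme system. Comparing generating functions on levels $1$ and $2$, we get $\E\Psi(z)=\Phi(z)$ and $\E\Psi(z)^2=\Phi(z)^2$ for $z\in(0,1)$. So almost surely $\Psi(z)=\Phi(z)$ for all rational $z\in(0,1)$. Hence the random extreme system almost surely equals $M$.
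\end{proof}

\subsection{Positive specializations}
A $g$-positive series has nonnegative coefficients, because $h_k=g_{(k)}(H)$.

\begin{lem}\label{poles}
Every $g$-positive series can be written as $H=\tilde H\prod_{i\ge1}\frac{1-pz}{1-a_iz}$, where $a_i\ge p$, $\sum_i(a_i-p)<\infty$, and $\tilde H$ is $g$-positive and converges for $|z|<1/p$.
\end{lem}
\begin{proof}
Put $\eta_k=h_k^{(1)}$. Then $h_k=\eta_k-p\eta_{k-1}$, so $\eta_k\ge p\eta_{k-1}$ and all $\eta_k$ with $k\ge0$ are positive. By \eqref{JT},
$$
0\le g_{(k,k)}(H)=h_k\eta_k-h_{k+1}\eta_{k-1}=\eta_k^2-\eta_{k+1}\eta_{k-1}.
$$
Hence $\eta_{k+1}/\eta_k$ decreases to a limit $a=a(H)\ge p$, and $1/a$ is the radius of convergence of $H/(1-pz)$.

We claim that $H_1=H\frac{1-az}{1-pz}$ is $g$-positive. This is trivial for $a=p$. If $a>p$, then $h_k/\eta_k\to1-p/a>0$, so $h_{k+j}/h_k\to a^j$. Let $\lambda\in\G_n$. As $k\to\infty$, the ratio $g_{(k,\lambda_1,\dots,\lambda_n)}(H)/h_k$ tends to the determinant with first row $(1,a,\dots,a^n)$ and further rows $\big(h^{(i)}_{\lambda_i-i-1+j}\big)_{j=1}^{n+1}$, $1\le i\le n$. Subtract from each column $a$ times the preceding one. The determinant becomes
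$$
\det\big[h^{(i)}_{\lambda_i-i+j}-a\,h^{(i)}_{\lambda_i-i+j-1}\big]_{i,j=1}^n=g_\lambda(H_1).
$$
So $g_\lambda(H_1)\ge0$, as claimed.

Now iterate: put $H_0=H$, $a_k=a(H_{k-1})$ and $H_k=H_{k-1}\frac{1-a_kz}{1-pz}$. The coefficient of $z$ in $H_k$ is $h_1-\sum_{i\le k}(a_i-p)$, and it is nonnegative. So $\sum_i(a_i-p)<\infty$. The series $\tilde H=\lim_k H_k$ is $g$-positive. For each $k$ it equals $H_k\prod_{i>k}\frac{1-a_iz}{1-pz}$, and therefore converges for $|z|<1/a_{k+1}$. It remains to note that $a_k\to p$.
\end{proof}

\begin{theo}\label{gpos}
A series $H$ is $g$-positive if and only if it has the form \eqref{Hform}. This holds for every $p>0$, including the standard normalization $p=1$.
\end{theo}
\begin{proof}
Replacing $(H(z),p)$ by $(H(cz),cp)$ with $c>0$ multiplies $g_\lambda$ by $c^{|\lambda|}$ and preserves the form \eqref{Hform}. So we may assume $p<1$.

Suppose that $H$ has the form \eqref{Hform} with all $a_i<1$. Then $H/H(1)=\Phi^\omega$, where
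\begin{equation}\label{dictionary}
\alpha_i=\frac{a_i}{1-a_i},\qquad \beta_i=\frac{p+b_i}{1+b_i},\qquad \nu=\text{the image of }\frac{\tau(dt)}{(1-t)^2}\text{ under }t\mapsto\frac t{1-t}.
\end{equation}
By Theorem \ref{exist} and \eqref{Cauchy}, $H$ is $g$-positive. The restriction $a_i<1$ is removed by rescaling. Now let $H$ be any $g$-positive series.

\emph{Step 1: poles and zeros.} Take $\tilde H$ from Lemma \ref{poles}. By \eqref{dual}, $\tilde H^*$ is $g$-positive. Applying the lemma again, we get $\tilde H^*=R^*\prod_i\frac{1-pz}{1-(p+b_i)z}$, where $b_i\ge0$ are summable, $R$ is $g$-positive, and $R^*$ converges for $|z|<1/p$. Since $\big(\frac{1-pz}{1-(p+b)z}\big)^*=1+bz$, we have $\tilde H=R\prod_i(1+b_iz)$. The coefficients of $R$ are thus bounded by those of $\tilde H$, so $R$ also converges for $|z|<1/p$.

Both $R$ and $R^*$ are at least $1$ on $[0,1/p)$. The map $z\mapsto\frac{-z}{1-pz}$ sends $(-\infty,0]$ onto $[0,1/p)$. Hence the formula $R(z)=1/R^*\big(\frac{-z}{1-pz}\big)$ shows that $\log R$ extends to a real-analytic function on $(-\infty,1/p)$.

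\emph{Step 2: the remaining factor.} Fix $r\in(p,1)$. By \eqref{JT}, $g_\lambda(R)=O(r^{|\lambda|})$ on $\G_n$. Also, $G_\lambda(1^n)\le s_\lambda(1^n)$ grows polynomially in $|\lambda|$. So the series \eqref{Cauchy} for $R$ converges uniformly on the closed unit polydisk. Therefore $M_n(\lambda)=R(1)^{-n}g_\lambda(R)G_\lambda(1^n)$ is a multiplicative coherent system, with function $\Phi=R/R(1)$. By Proposition \ref{ring}, $\Phi$ satisfies \eqref{rep} for some $\sigma$.

In the variable $u=\frac1{z-1}$, the interval $z\in(-\infty,1/p)$ becomes the arc $(\mathbb R\cup\{\infty\})\setminus[0,\theta]$. On a part of this arc the Stieltjes transform of $\sigma$ agrees with $\log\Phi$, which is real-analytic on the whole arc. By analytic continuation, the imaginary part of the transform extends continuously by zero from the upper half-plane to $\mathbb R\setminus[0,\theta]$. The Stieltjes inversion formula shows that $\sigma$ is supported on $[0,\theta]$. Taking $\nu=\sigma$ in \eqref{dictionary}, we see that $R$ is the exponential factor in \eqref{Hform}.
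\end{proof}

\subsection{Classification}

\begin{theo}\label{main}
The map $\omega\mapsto M^\omega$ is a bijection from $\Omega$ onto the set of extreme coherent systems. Moreover, $\mathcal F=\{\Phi^\omega:\omega\in\Omega\}$.
\end{theo}
\begin{proof}
Each $M^\omega$ is extreme by Proposition \ref{ring}, and the map is injective by \eqref{sigma}.

Let $M$ be extreme. It is multiplicative, with some function $\Phi$. Write $\Phi=cz^kH$ with $c>0$ and $H(0)=1$. By \eqref{Cauchy},
$$
M_n(\lambda+k^n)=c^ng_\lambda(H)G_{\lambda+k^n}(1^n),\qquad\lambda\in\G_n .
$$
So $H$ is $g$-positive, and it has the form \eqref{Hform}. All factors in \eqref{Hform} have nonnegative coefficients and $H(1)<\infty$. Hence all $a_i<1$. By \eqref{dictionary} we get $\Phi=\Phi^\omega$, where the factor $z^k$ contributes $k$ parameters $\beta_i=1$.

Finally, every $\Phi\in\mathcal F$ defines a multiplicative system by Theorem \ref{exist}. This system is extreme, so $\Phi=\Phi^\omega$ for some $\omega$.
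\end{proof}

\begin{theo}\label{martin}
Let $\lambda(N)\in\G_N$.

(1) If $m_{\lambda(N)}$ is bounded, then a subsequence converges to some $M^\omega$.

(2) If $m_{\lambda(N)}\to\infty$, then $\pd_{N,n}(\lambda(N),\mu)\to0$ for all $n\ge1$ and $\mu\in\G_n$.

(3) The sequence converges to $M^\omega$ if and only if $\Phi_{\lambda(N)}\to\Phi^\omega$ pointwise on $(0,1)$.
\end{theo}
\begin{proof}
Part (1) follows from Propositions \ref{limits}, \ref{ring} and Theorem \ref{main}. Note that the measure $\sigma$ in \eqref{rep} is then $\sigma_\omega$, by uniqueness for Stieltjes transforms.

(2) We have $\pd_{N,n}(\lambda,\mu)\le\mathbb P(A_1\le\mu_1)\le2^{\mu_1}\Phi_\lambda(1/2)$. So it suffices to show that $\Phi_{\lambda(N)}(1/2)\to0$. Suppose instead that $\Phi_{\lambda(N)}(1/2)\ge\varepsilon>0$ along a subsequence.

Adding a box increases $m$ by at most $1$, because $\kappa+e_j\subset\kappa+1^N$ and $\Phi_{\kappa+1^N}=z\Phi_\kappa$. So for any $K$ and all large $N$ there are diagrams $\kappa(N)\subset\lambda(N)$ with $K\le m_{\kappa(N)}\le K+1$. A subsequence of them converges to some $M^\omega$. By Theorem \ref{integral}, $\sigma_\omega$ has mass at least $K$ and $\Phi^\omega(1/2)\ge\varepsilon$. Now \eqref{sigma} gives
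$$
\log\frac1\varepsilon\ge\int\frac{\sigma_\omega(dy)}{2+y}\ge\max\left(\frac K{2+\alpha_1},\ \log\frac{2+\alpha_1}{2+\theta}\right).
$$
For large $K$ this fails for every value of $\alpha_1$.

(3) The ``only if'' part is clear. If $\Phi_{\lambda(N)}\to\Phi^\omega$, then $m_{\lambda(N)}$ is bounded by the proof of (2). By (1), every subsequence has a further subsequence converging to some $M^{\omega'}$. Necessarily $\Phi^{\omega'}=\Phi^\omega$.
\end{proof}

Together with \eqref{bound}, this proves Theorem \ref{TB}.

\section{Rows and columns}\label{Srows}

In this section we use two more results of \cite{GK}.

(a) \cite[Proposition 3.19, Theorem 5.1]{GK}. Call $\omega$ \emph{finite of type $(k,l)$} if $\nu=0$, exactly $k$ of the $\alpha_i$ exceed $\theta$, and exactly $l$ of the $\beta_j$ exceed $p$. Then $M_N^\omega$ is supported on diagrams with $\lambda_{k+1}\le l$. In probability, $\lambda_i/N\to\alpha_i$ for $i\le k$ and $\lambda_j'/N\to\beta_j$ for $j\le l$. If $\beta_j=1$, then $\lambda_j'=N$ almost surely.

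(b) \cite[Propositions 3.12, 3.13, Corollary 3.11]{GK}. For $\Psi\in\mathcal F$, the expansion of $G_\mu(z_1,\dots,z_N)\prod_i\Psi(z_i)$ in the polynomials $G_\lambda$ has nonnegative coefficients, and involves only $\lambda\supset\mu$.

By Theorems \ref{general} and \ref{main}, for each finite $\omega$ we can pick a deterministic sequence $\mu(N)$ which converges to $M^\omega$ and has all the properties in (a). We call it a \emph{model sequence} for $\omega$.

\begin{theo}\label{rows}
(1) For every $\omega\in\Omega$ and $i\ge1$, under $M_N^\omega$ we have $\max(\lambda_i/N,\theta)\to\alpha_i$ and $\max(\lambda'_i/N,p)\to\beta_i$ in probability.

(2) Let $\lambda(N)_{k+1}\le l$. Suppose that $\lambda(N)_i/N\to\bar\alpha_i<\infty$ for $i\le k$, and $\lambda(N)'_j/N\to\bar\beta_j$ for $j\le l$. Then $\lambda(N)$ converges to $M^\omega$, where $\nu=0$, $\alpha_i=\max(\bar\alpha_i,\theta)$ for $i\le k$, $\beta_j=\max(\bar\beta_j,p)$ for $j\le l$, and $\alpha_{k+1}=\theta$, $\beta_{l+1}=p$.

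(3) If $M^\omega$ is supported on diagrams with $\lambda_{k+1}\le l$, then $\nu=0$, $\alpha_{k+1}=\theta$ and $\beta_{l+1}=p$.
\end{theo}
\begin{proof}
We use the following comparison principle, which is immediate from Theorem \ref{integral} and Proposition \ref{limits}. If $\mu(N)\to M^{\omega'}$, $\lambda(N)\to M^\omega$, and $\mu(N)\subset\lambda(N)$ for infinitely many $N$, then $\sigma_{\omega'}\le\sigma_\omega$.

We first show that every sequence $\lambda(N)\to M^\omega$ satisfies
\begin{equation}\label{upper}
\limsup\lambda(N)_i/N\le\alpha_i,\qquad\limsup\lambda(N)_i'/N\le\beta_i .
\end{equation}
Suppose that $\alpha_i<a<\limsup\lambda(N)_i/N$. Take a model sequence of type $(i,0)$ with all $i$ parameters equal to $a$. It is contained in $\lambda(N)$ infinitely often. So $\sigma_\omega$ has density at least $i$ on $(\theta,a)$, which contradicts $\alpha_i<a$. Columns are treated in the same way.

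(1) The upper bounds follow from \eqref{upper} and Theorem \ref{general}. Let $\alpha_i>\theta$, and let $\omega'$ be the finite point of type $(i,0)$ with parameters $\alpha_1,\dots,\alpha_i$. Then $\Psi=\Phi^\omega/\Phi^{\omega'}$ belongs to $\mathcal F$. By (b), multiplying generating functions by $\prod_j\Psi(z_j)$ defines a nonnegative kernel which carries $M_N^{\omega'}$ to $M_N^\omega$ and only enlarges diagrams. Its row sums are finite on the support of $M_N^{\omega'}$, and setting $z_j=1$ shows that they equal $1$. So there is a coupling in which $\lambda\sim M_N^\omega$ contains $\mu\sim M_N^{\omega'}$, and (a) gives the lower bound for $\lambda_i$. The same argument applies to columns with $\beta_i>p$.

(2) Fix $\varepsilon>0$. For large $N$, the diagram $\lambda(N)$ is contained in a model sequence of type $(k,l)$ with parameters $\alpha_i+\varepsilon$ and $\min(\beta_j+\varepsilon,1)$. Hence $m_{\lambda(N)}$ is bounded. Let $M^{\omega'}$ be a subsequential limit. The comparison principle with $\varepsilon\to0$ gives $\sigma_{\omega'}\le\sigma_\omega$, while \eqref{upper} gives $\sigma_{\omega'}\ge\sigma_\omega$. Thus $\omega'=\omega$.

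(3) By Theorem \ref{general}, $M^\omega$ is the limit of a sequence with $\lambda(N)_{k+1}\le l$. By \eqref{upper}, a subsequence satisfies the assumptions of (2).
\end{proof}

Part (2) with $l=0$ is the limit relation conjectured in \cite[(6.2)]{GK} for finite speeds. If $\lambda(N)_1/N\to\infty$, then \eqref{upper} and Theorem \ref{martin} show that \eqref{normalized} tends to $0$ for $|z_i|<1$.

\section{Open questions and future directions}\label{Sopen}

Theorem \ref{martin} reduces the convergence of $\lambda(N)$ to that of a function of one variable, but it does not give a criterion in terms of the shape of the diagram.

\begin{quest}
How can $\nu$ be read off from the geometry of $\lambda(N)$? Does Theorem \ref{rows}(1) hold along every convergent sequence?
\end{quest}

The six-vertex version of the problem, Question 6v of \cite{GK}, is not settled here. The averaging in Theorem \ref{MW} rests on symmetry in the spectral parameters, which persists in that model. The Pl\"ucker relations, on the other hand, are specific to the determinantal case.

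\begin{quest}
Are the extreme coherent systems of the six-vertex model in the quadrant multiplicative for $1<\Delta<\infty$?
\end{quest}

\end{document}
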